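\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\rd}{{\bR^d}}
\newcommand{\rdd}{{\bR^{2d}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\f}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\aaf}{A_a^{\varphi_1,\varphi_2}}

\begin{document}

\begin{abstract}
Bastianoni, Cordero and Nicola proved that, for a localization operator with symbol in $M^{p,\infty}$, $0<p<\infty$, and Schwartz windows, every $L^2$ eigenfunction with non-zero eigenvalue lies in all the modulation spaces $M^\gamma$, $\gamma>0$. We give a short proof, which consists in testing the eigenvalue equation at a single well-chosen point of phase space. It needs no Weyl calculus, no Gabor frames and no iteration, and it shows more: the eigenfunctions are Schwartz functions. The argument also covers every compact localization operator with symbol in $M^\infty$ and Schwartz windows, a case left open by those authors.
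\end{abstract}

\title[Eigenfunctions of Localization Operators]{A Maximum Principle for Eigenfunctions of Localization Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A localization operator filters a signal in time and frequency simultaneously, so its eigenfunctions are expected to be concentrated in both variables. For Gaussian windows and radial symbols they are the Hermite functions, as Daubechies found \cite{DB}. For a Schwartz window and the indicator of a bounded set, those with non-zero eigenvalue are Schwartz functions, because the integral kernel is one \cite{RT}. This note concerns rough symbols, which may decay very slowly.

Write $T_xf(t)=f(t-x)$ and $\pi(z)f(t)=e^{2\pi i z_2t}f(t-z_1)$ for $z=(z_1,z_2)\in\rdd$. The short-time Fourier transform (STFT) of $f\in\cS'(\rd)$ with window $g\in\cS(\rd)\setminus\{0\}$ is
\[
V_gf(z)=\la f,\pi(z)g\ra .
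\]
For $0<p,q\leq\infty$, membership in the modulation space $M^{p,q}(\rd)$ means that
\[
\|f\|_{M^{p,q}}=\big\|\,\|V_gf(x,\xi)\|_{L^p_x}\big\|_{L^q_\xi}<\infty,
\]
and $M^p$ stands for $M^{p,p}$; see \cite{GS,Gbook}. A symbol $a\in\cS'(\rdd)$ and two windows $\f_1,\f_2\in\cS(\rd)$ determine the localization operator $\aaf:\cS(\rd)\to\cS'(\rd)$ through
\begin{equation}\label{def}
\la \aaf f,h\ra=\la a,\overline{V_{\f_1}f}\,V_{\f_2}h\ra,\qquad f,h\in\cS(\rd).
\end{equation}
For the symbols considered here it extends to a bounded operator on $L^2(\rd)$ \cite{CG}; this will be recovered along the way.

The main theorem of Bastianoni, Cordero and Nicola \cite[Theorems 1.1 and 3.7]{BCN} is the last assertion of the following statement.

\begin{theorem}\label{main}
Let $0<p<\infty$, $a\in M^{p,\infty}(\rdd)$ and $\f_1,\f_2\in\cS(\rd)\setminus\{0\}$. If $f\in L^2(\rd)$ and $\aaf f=\lambda f$ with $\lambda\neq0$, then $f\in\cS(\rd)$. In particular, $f\in\bigcap_{\gamma>0}M^\gamma(\rd)$.
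\end{theorem}

The proof in \cite{BCN} writes $\aaf$ as a Weyl operator and estimates the Weyl symbol by a convolution relation for quasi-Banach modulation spaces, obtained with Gabor frames. It then applies Toft's continuity theorem for such spaces \cite{Toft} repeatedly, gaining $1/p$ in $1/\gamma$ each time. The later versions for Gelfand--Shilov spaces \cite{BT} and for locally compact abelian groups \cite{BC} also pass through pseudodifferential operators. The conclusion $f\in\cS(\rd)$ is reached in \cite[Theorem 3.10]{BCN} under the additional assumption that the STFT of the symbol has power decay in its first variable.

Our argument uses no rate of decay. Put $F=|V_gf|$ and fix $N>0$. Since the symbol vanishes weakly at infinity, the eigenvalue equation bounds $F(w)$, for large $|w|$, by a small multiple of an average of $F$ around $w$. This is impossible at a point $w$ where $F(w)(1+|w-u|)^{-N}$ is maximal. Hence these points stay in a fixed ball as $u$ varies, which forces $F(u)=O(|u|^{-N})$. Apart from three textbook properties of the STFT, only H\"older's and Minkowski's inequalities and dominated convergence are needed.

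The ingredients have well-known ancestors. Describing an operator by its matrix with respect to time-frequency shifts is the method of Gr\"ochenig \cite{G06}. The closest work on this side is that of Fern\'andez, Galbis and Primo \cite{FGP}, who characterize compactness by the vanishing of this matrix along its diagonals. Their compactness theorems on weighted modulation spaces, combined with Riesz--Schauder theory, would give another, less elementary, route to $f\in\cS(\rd)$, although we have not seen this consequence stated. The maximum described above is Peetre's maximal function \cite{Peetre}, and the choice of $w$ is an elementary instance of Ekeland's variational principle \cite{Ekeland}. Finally, the principle that eigenfunctions for eigenvalues outside the essential spectrum decay rapidly is classical for Schr\"odinger and lattice operators \cite{Agmon,RR}.

Section 2 lists the properties of the STFT that we use. Section 3 contains the whole proof of Theorem \ref{main}. Section 4 treats other classes of symbols and answers the question in \cite[Remark 3.11]{BCN} about compact operators outside the Schatten classes.

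\section{Preliminaries}

\textbf{Notation.} The pairing $\la\cdot,\cdot\ra$ is conjugate-linear in its second argument, and $p'$ is the exponent conjugate to $p\in[1,\infty]$. For $N>0$ we set $v_N(z)=(1+|z|)^N$, in any dimension, so that $v_N(w+z)\leq v_N(w)v_N(z)$. A function $F$ is \emph{rapidly decreasing} if $Fv_N$ is bounded for every $N$. We fix arbitrary windows $g\in\cS(\rd)$ and $\Phi\in\cS(\rdd)$ of unit $L^2$ norm, and use them to measure signals and symbols, respectively.

\subsection{The Short-Time Fourier Transform}
The following facts hold in every dimension and for every Schwartz window $g\neq 0$, with $\|g\|_2=1$ in (ii); see \cite[Sections 3.1 and 11.2]{Gbook}.
\begin{itemize}
\item[(i)] \emph{Regularity}: $V_g$ is continuous from $\cS(\rd)$ to $\cS(\rdd)$. For $f\in\cS'(\rd)$, the function $V_gf$ is continuous and polynomially bounded, and it is rapidly decreasing if and only if $f\in\cS(\rd)$.
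\item[(ii)] \emph{Parseval's formula}: for $f\in\cS'(\rd)$ and $h\in\cS(\rd)$,
\begin{equation}\label{pars}
\la f,h\ra=\int_{\rdd}V_gf(z)\,\overline{V_gh(z)}\,dz .
\end{equation}
\item[(iii)] \emph{Covariance}: $\pi(w)\pi(z)$ is a unimodular multiple of $\pi(w+z)$, and
\begin{equation}\label{cov}
V_g(\pi(w)f)(y)=e^{-2\pi i w_1(y_2-w_2)}\,V_gf(y-w).
\end{equation}
\end{itemize}

\section{Main Results}

We begin with the choice of the point at which the equation will be tested.

\begin{lemma}\label{peak}
Let $F\geq0$ be continuous on $\bR^n$, with $F/v_N\to0$ at infinity. For every $u\in\bR^n$ there is $w\in\bR^n$ such that
\begin{equation}\label{pk}
F(u)\,v_N(w-u)\leq F(w),\qquad F(w+z)\leq F(w)\,v_N(z)\quad\text{for all }z\in\bR^n.
\end{equation}
\end{lemma}

\begin{proof}
The function $y\mapsto F(y)/v_N(y-u)$ is continuous, non-negative and vanishes at infinity, so it has a maximum point $w$. Compare its value at $w$ with its values at $u$ and at $w+z$, and use $v_N(w+z-u)\leq v_N(w-u)v_N(z)$.
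\end{proof}

\subsection{Translates of the Symbol}
The hypothesis on $a$ enters only through the next lemma, which says that the translates of $a$ are bounded in $\cS'(\rdd)$ and tend to zero there.

\begin{lemma}\label{symb}
Let $a\in M^{p,\infty}(\rdd)$, $0<p\leq\infty$. There is a continuous seminorm $\rho$ on $\cS(\rdd)$ such that
\[
|\la a,T_w\Psi\ra|\leq\rho(\Psi),\qquad w\in\rdd,\ \Psi\in\cS(\rdd).
\]
If $p<\infty$, then also $\la a,T_w\Psi\ra\to0$ as $|w|\to\infty$, for every $\Psi\in\cS(\rdd)$.
\end{lemma}

\begin{proof}
Suppose first that $p\geq1$. By \eqref{pars} and \eqref{cov},
\[
|\la a,T_w\Psi\ra|\leq\int_{\rdd}\Big(\int_{\rdd}|V_\Phi a(x+w,\xi)|\,|V_\Phi\Psi(x,\xi)|\,dx\Big)d\xi .
\]
By H\"older's inequality, for almost every $\xi$ the inner integral is at most
$\|a\|_{M^{p,\infty}}\|V_\Phi\Psi(\cdot,\xi)\|_{p'}$. We take the integral of this bound in $\xi$ as $\rho(\Psi)$; it is a continuous seminorm by (i). If $p<\infty$, the inner integral tends to $0$ as $|w|\to\infty$, for almost every $\xi$. Indeed, on $|x|\leq|w|/2$ the $L^p$ norm of the first factor tends to $0$, and on $|x|>|w|/2$ the $L^{p'}$ norm of the second does. Dominated convergence gives the claim.

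For $p<1$ it suffices to use the standard inclusion $M^{p,\infty}\subset M^{1,\infty}$ \cite[Theorem 3.4]{GS}. To be independent of the quasi-Banach theory, we derive it from Lemma \ref{peak} by the usual absorption argument. Let $G=|V_\Phi a|$ and choose $N$ with $G/v_N\to0$ at infinity. Given $U\in\bR^{4d}$, let $W$ be the point that the lemma provides. By \eqref{pars}, \eqref{cov} and \eqref{pk},
\begin{align*}
G(W)&\leq\int_{\bR^{4d}}G(W+Z)\,|V_\Phi\Phi(Z)|\,dZ\\
&\leq G(W)^{1-p}\int_{\bR^{4d}}G(W+Z)^p\,v_N(Z)|V_\Phi\Phi(Z)|\,dZ
\leq C\,G(W)^{1-p}\|a\|_{M^{p,\infty}}^p,
\end{align*}
where $C=\int\sup_x(v_N|V_\Phi\Phi|)(x,\xi)\,d\xi<\infty$. Thus $G(U)\leq G(W)\leq C^{1/p}\|a\|_{M^{p,\infty}}$. So $G$ is bounded, and $G\leq\|G\|_\infty^{1-p}G^p$ gives $a\in M^{1,\infty}(\rdd)$.
\end{proof}

\subsection{Localization Operators}
We now combine the two lemmas.

\begin{proof}[Proof of Theorem \ref{main}]
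Write $A=\aaf$ and fix $N>0$.

\emph{Step 1: the matrix of $A$ is small at infinity.} For $w,z\in\rdd$ put
\[
k(w,z)=|\la A\pi(w)\pi(z)g,\pi(w)g\ra| .
\]
When \eqref{cov} is inserted in \eqref{def}, the two phases produced by $\pi(w)$ cancel. Hence $k(w,z)=|\la a,T_w\Psi_z\ra|$, where
\[
\Psi_z(y)=\overline{V_{\f_1}(\pi(z)g)(y)}\,V_{\f_2}g(y)
=e^{2\pi iz_1(y_2-z_2)}\,\overline{V_{\f_1}g(y-z)}\,V_{\f_2}g(y).
\]
By (i), this is a Schwartz function of $(y,z)\in\bR^{4d}$, so $H(z)=\rho(\Psi_z)$ is continuous and rapidly decreasing. Lemma \ref{symb} gives $k(w,z)\leq H(z)$ and
\begin{equation}\label{van}
\lim_{|w|\to\infty}k(w,z)=0\qquad\text{for every }z\in\rdd.
\end{equation}
By dominated convergence, there is $R>0$ such that
\begin{equation}\label{small}
\int_{\rdd}k(w,z)\,v_N(z)\,dz<|\lambda|\qquad\text{whenever }|w|>R .
\end{equation}

\emph{Step 2: an integral inequality.} Let $b\in\cS'(\rd)$ be defined by $\la b,h\ra=\overline{\la Ah,\pi(w)g\ra}$. Then $|V_gb(w+z)|=k(w,z)$, so \eqref{pars} applied to $\la b,h\ra$ yields
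\begin{equation}\label{ineq}
|V_g(Ah)(w)|\leq\int_{\rdd}k(w,z)\,|V_gh(w+z)|\,dz,\qquad w\in\rdd,
\end{equation}
for $h\in\cS(\rd)$. With $k(w,z)\leq H(z)$, Minkowski's inequality and \eqref{pars}, this shows that $\|Ah\|_2\leq\|H\|_1\|h\|_2$. Since convergence in $L^2$ implies uniform convergence of the STFT, \eqref{ineq} extends to all $h\in L^2(\rd)$.

\emph{Step 3: the maximum principle.} The function $F=|V_gf|$ is continuous and bounded by $\|f\|_2$. Take any $u\in\rdd$ with $F(u)>0$ and let $w$ be as in Lemma \ref{peak}, so that $F(w)>0$. By $Af=\lambda f$, \eqref{ineq} and the second inequality in \eqref{pk},
\[
|\lambda|\,F(w)\leq\int_{\rdd}k(w,z)F(w+z)\,dz\leq F(w)\int_{\rdd}k(w,z)\,v_N(z)\,dz .
\]
In view of \eqref{small}, this forces $|w|\leq R$. The first inequality in \eqref{pk} now gives
\[
F(u)\,v_N(u)\leq F(u)\,v_N(w-u)\,v_N(w)\leq F(w)\,v_N(w)\leq\|f\|_2\,(1+R)^N .
\]
Here $R$ does not depend on $u$, and $N$ was arbitrary. Therefore $V_gf$ is rapidly decreasing. It thus belongs to $L^\gamma(\rdd)$ for all $\gamma>0$, and $f\in\cS(\rd)$ by (i).
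\end{proof}

\begin{remark}
The space $\cS(\rd)$ is strictly smaller than $\bigcap_{\gamma>0}M^\gamma(\rd)$. Take $g_0(t)=e^{-\pi|t|^2}$, points $x_n$ with $|x_n|=4^n$, and $f=\sum_{n\geq1}2^{-n}T_{x_n}g_0$. Since $\|\cdot\|_{M^\gamma}^{\min\{1,\gamma\}}$ is subadditive and translation invariant, $f$ lies in every $M^\gamma(\rd)$. However, $|x_n|f(x_n)\geq2^n$.
\end{remark}

\section{Symbols in $M^\infty(\rdd)$ and in $L^q(\rdd)$}

The operators in Theorem \ref{main} belong to a Schatten class. Fern\'andez and Galbis \cite[Theorem 3.15]{FG} described the larger set of all $a\in M^\infty(\rdd)$ for which $\aaf$ is compact for every pair of Schwartz windows, and \cite[Remark 3.11]{BCN} asks whether the eigenfunctions gain any regularity in that generality. They do, and compactness for the given pair of windows is enough.

\begin{theorem}
Let $a\in M^\infty(\rdd)$ and $\f_1,\f_2\in\cS(\rd)\setminus\{0\}$ be such that $A=\aaf$ is compact on $L^2(\rd)$. If $f\in L^2(\rd)$ and $Af=\lambda f$ with $\lambda\neq0$, then $f\in\cS(\rd)$.
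\end{theorem}

\begin{proof}
In the proof of Theorem \ref{main}, the condition $p<\infty$ served only to obtain \eqref{van}. Fix $z$. By (i) and the density of $\cS(\rd)$, the unit vectors $\pi(w)\pi(z)g$ tend weakly to $0$ in $L^2(\rd)$ as $|w|\to\infty$. Compactness then gives $k(w,z)\leq\|A\pi(w)\pi(z)g\|_2\to0$, which is \eqref{van}.
\end{proof}

The other symbols studied in \cite{BCN} require no separate argument.

\begin{corollary}
The conclusion of Theorem \ref{main} holds if $|V_\Phi a(x,\xi)|\leq C(1+|x|)^{-s}$ for some $s>0$, or if $a\in L^q(\rdd)$ for some $1\leq q<\infty$.
\end{corollary}

\begin{proof}
In the first case $a\in M^{p,\infty}(\rdd)$ for $p>2d/s$. In the second, $|V_\Phi a(x,\xi)|\leq\int|a(x+y)|\,|\Phi(y)|\,dy$, so $a\in M^{q,\infty}(\rdd)$ by Minkowski's inequality.
\end{proof}

The first case is \cite[Theorem 3.10]{BCN}. The second contains \cite[Theorem 4.1]{BCN} for weights of at most polynomial growth.

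\end{document}
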